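\documentclass{amsart}
\usepackage{amsmath,amssymb}

\def\R{\mathbb R}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]

\begin{document}

\title{Coplanarity in the 4 body problem from a virial identity.}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Montgomery proved that four gravitating bodies in bounded motion with zero
angular momentum become coplanar again and again, and he bounded the waiting
time, both for them and for $d+1$ bodies in $d$-space. We give a one-page proof
with the same bound, for all masses, all dimensions and all of his potentials.
As long as the bodies span a simplex, there is a time-dependent linear function
whose value on each body stays constant. We differentiate the associated virial
once. Zero angular momentum reverses the usual sign of the kinetic term, and
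this forces the virial to blow up in finite time. The proof uses no shape
space, Jacobi coordinates, matrix equations or comparison theorems. It also
shows that negative energy can replace boundedness, which answers a question of
Montgomery.
\end{abstract}

\maketitle

\section{Results.}

Four point masses attracting one another in space span a moving tetrahedron.
How long can it avoid going flat? Montgomery \cite{Coplanar} answered this
question for motions which have zero angular momentum and are {\it bounded},
meaning that the mutual distances stay below some constant. Our purpose is to
give an elementary proof of his three theorems, which we now state.

\begin{theorem}\label{thmA}
A bounded solution of the spatial Newtonian 4 body problem which has zero
angular momentum and exists on an infinite time interval is coplanar at
infinitely many instants.
\end{theorem}

Behind this theorem is an estimate valid in every dimension $d\ge 1$. Let
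$d+1$ bodies have masses $m_a>0$ and positions $q_a\in\R^d$. Put
$r_{ab}=|q_a-q_b|$ and $M=\sum m_a$, and let $G$ be the gravitational constant.
As in \cite{Coplanar}, we work throughout in the center-of-mass frame. A
{\it degeneration instant} is a time at which some affine hyperplane contains
all the bodies. Time intervals are always understood to lie in the domain of
the solution.

\begin{theorem}\label{thmB}
If a zero angular momentum solution of the Newtonian $d+1$ body problem in
$\R^d$ satisfies $r_{ab}\le c$ for all pairs, then each time interval of length
$\pi(c^3/GM)^{1/2}$ contains a degeneration instant.
\end{theorem}

{\sc Other pair potentials.} More generally, take the potential
\begin{equation}\label{pot}
V=G\sum_{a<b}m_am_bf_{ab}(r_{ab}),\qquad
\frac{f_{ab}'(r)}{r}\ \text{ positive and strictly decreasing,}
\end{equation}
with each $f_{ab}=f_{ba}$ of class $C^1$ on $r>0$. The conditions $f'_{ab}>0$
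and $f''_{ab}<0$ assumed in \cite{Coplanar} imply (\ref{pot}). Write
$$\lambda_{ab}=\frac{f_{ab}'(r_{ab})}{r_{ab}},\qquad
\delta=\min_{a<b}\frac{f'_{ab}(c)}{c},$$
so that $r_{ab}\le c$ implies $\lambda_{ab}\ge\delta>0$. Newton's case is
$f_{ab}=-1/r$, where $\delta=1/c^3$.

\begin{theorem}\label{thmC}
If a zero angular momentum motion of $d+1$ bodies in $\R^d$ under the potential
(\ref{pot}) satisfies $r_{ab}\le c$ for all pairs, then each time interval of
length $\pi(GM\delta)^{-1/2}$ contains a degeneration instant.
\end{theorem}

{\sc Remark on the constant.} In the 2018 preprint of \cite{Coplanar},
Theorems 1.2 and 1.3 are printed with $1/\pi$ in place of $\pi$. This is a
misprint. The abstract and Proposition 5.1 there have $\pi$, and the statements
with $1/\pi$ are false: a regular simplex of side $c$ released from rest stays
regular, its side obeys $\ddot r=-GM/r^2$, and it first degenerates at time
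$\frac{\pi}{2\sqrt2}(c^3/GM)^{1/2}$.

\medskip

The same method covers unbounded motions of negative energy.

\begin{theorem}\label{thmD}
Let a zero angular momentum solution of the Newtonian $d+1$ body problem in
$\R^d$ have energy $E<0$. Put $\rho=G\sum_{a<b}m_am_b/|E|$ and
$m_*=\min_{a<b}(m_a+m_b)$. Then each closed time interval of length
$\pi(d\rho^3/Gm_*)^{1/2}$ contains a degeneration instant.
\end{theorem}

Here are the ingredients of the proofs.

\begin{definition}\label{def}
A choice of {\em heights} is any list of real constants $z_1,\dots,z_{d+1}$ with
\begin{equation}\label{heights}
\sum m_az_a=0,\qquad \sum m_az_a^2=1.
\end{equation}
At a nondegenerate instant let $n=n(t)\in\R^d$ be the unique vector (see
section \ref{setup}) such that
\begin{equation}\label{n}
n(t)\cdot q_a(t)=z_a\quad\text{for all }a.
\end{equation}
The {\em virial} of the heights is
$$w=\sum m_az_a\,(n\cdot\dot q_a).$$
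\end{definition}

\begin{proposition}[Main computation]\label{basic}
Along a zero angular momentum solution, away from degeneration instants,
$$\dot w\le -g-w^2,\qquad\text{where }\
g=G\sum_{a<b}m_am_b\lambda_{ab}(z_a-z_b)^2 .$$
If all $\lambda_{ab}\ge\delta$, then $g\ge GM\delta$.
\end{proposition}

Sections \ref{setup}--\ref{proofs} contain the entire proof of Theorems
\ref{thmA}--\ref{thmC}. Theorem \ref{thmD} is proved in section \ref{vistas}.

\section{Motivation and Main ideas.}

The proof in \cite{Coplanar} follows the signed distance $S$ from the
configuration to the set of degenerate configurations. To control $\ddot S$ it
passes to shape space and applies O'Neill's curvature formula and a comparison
theorem for equidistant hypersurfaces. Because $S$ is not smooth, it must also
show that the singular set of $S$ has codimension two and perturb solutions off
that set. Sturm's theorem finishes the argument. Now $|S|$ is a minimum over
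all choices of heights (see the appendix), and the idea of this note is to skip
the minimization. Any one choice, held fixed, will do.

\medskip

{\sc Heuristics.} Take a {\it constant} vector $n$ and differentiate
$\sum m_a(n\cdot q_a)(n\cdot\dot q_a)$. The result is the classical virial
identity in the direction $n$. It has a force term, which is negative because
the forces attract, and a kinetic term
$$K=\sum m_a(n\cdot\dot q_a)^2,$$
which has the wrong sign for our purpose. If instead $n$ moves according to
(\ref{n}), two terms containing $\dot n$ appear. One equals $-K$ by (\ref{n}).
The other equals the first because the angular momentum vanishes. So $+K$
becomes $-K$, and both terms now drive the virial down.

\medskip

{\sc Earlier work.} The case $d=2$ goes back to Montgomery \cite{Infinitely},
who later treated negative energy \cite{OnlyLagrange}. Fujiwara, Fukuda,
Kameyama, Ozaki and Yamada \cite{Fujiwara} gave a shorter proof of the bounded
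planar case using a normalized area. The work closest to ours is Tsygvintsev's
on the planar three-body problem \cite{Ts1,Ts2}. He bounds the time of the
first collinearity in terms of the energy, and in \cite{Ts2} he bounds it in
terms of the mutual distances by applying a comparison theorem to a matrix
Riccati equation. Link, Osburg, Scholz and Quaschner \cite{Link}, studying
three bodies released from rest, write that equation for $C=Q^{-1}\dot Q$, with
$Q$ the matrix of normalized Jacobi vectors. They note that $C$ is symmetric
exactly when the angular momentum is zero, and they test the equation on
constant vectors.

These papers concern $d=2$, but the matrix method can be carried over to any
$d$, and in its language our $w$ is one diagonal entry of $C$. What we add is
the description (\ref{n}) of that entry, which lets it be differentiated
directly from Newton's equations. The Jacobi vectors, the force matrix and the
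matrix equation then never have to be constructed.

Two further steps are borrowed. The lower bound for $g$ by Lagrange's identity
is Montgomery's estimate for the first term of $\ddot S$ in \cite{Coplanar}.
The arctangent in section \ref{proofs} is Pr\"ufer's angle \cite{Prufer}, and
the blow-up it detects is the one familiar from the theorems of Sturm and Myers.

\section{Set-up.}\label{setup}

Newton's equations in the center-of-mass frame are
\begin{equation}\label{Newton}
m_a\ddot q_a=-G\sum_{b\ne a}m_am_b\lambda_{ab}(q_a-q_b),\qquad \sum m_aq_a=0.
\end{equation}
The angular momentum is $J=\sum m_aq_a\wedge\dot q_a$. Thus $J=0$ says that
\begin{equation}\label{J}
\sum m_a(x\cdot q_a)(y\cdot\dot q_a)=\sum m_a(y\cdot q_a)(x\cdot\dot q_a)
\quad\text{for all }x,y\in\R^d .
\end{equation}

{\sc Existence of $n$.} At a nondegenerate instant the $d$ edges $q_a-q_{d+1}$
form a basis of $\R^d$. Hence the equations $n\cdot(q_a-q_{d+1})=z_a-z_{d+1}$
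have exactly one solution $n$, which depends smoothly on the positions by
Cramer's rule. These equations say that $n\cdot q_a-z_a$ is independent of $a$.
Since $\sum m_a(n\cdot q_a-z_a)=0$, the common value is zero, which is (\ref{n}).

\section{The proof of Proposition \ref{basic}: differentiating the virial.}
\label{computation}

The $z_a$ are constant, so
$$\dot w=\sum m_az_a(n\cdot\ddot q_a)+\sum m_az_a(\dot n\cdot\dot q_a).$$

{\bf First term.} Insert (\ref{Newton}), use $n\cdot(q_a-q_b)=z_a-z_b$, and
combine the two summands belonging to each pair:
$$\sum m_az_a(n\cdot\ddot q_a)
=-G\sum_a\sum_{b\ne a}m_am_b\lambda_{ab}\,z_a(z_a-z_b)=-g.$$
If all $\lambda_{ab}\ge\delta$ then $g\ge GM\delta$, because by (\ref{heights})
$$\sum_{a<b}m_am_b(z_a-z_b)^2=M\sum m_az_a^2-\Big(\sum m_az_a\Big)^2=M.$$

{\bf Second term.} Differentiating (\ref{n}) gives
$\dot n\cdot q_a=-n\cdot\dot q_a$. Write $z_a=n\cdot q_a$ and apply (\ref{J})
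with $x=n$, $y=\dot n$:
$$\sum m_a(n\cdot q_a)(\dot n\cdot\dot q_a)
=\sum m_a(\dot n\cdot q_a)(n\cdot\dot q_a)
=-\sum m_a(n\cdot\dot q_a)^2=-K.$$

Thus $\dot w=-g-K$. Finally $w^2\le K\sum m_az_a^2=K$ by Cauchy--Schwarz.

QED

\section{Proofs of Theorems.}\label{proofs}

{\sc Proof of Theorem \ref{thmC}.} Put $\omega=(GM\delta)^{1/2}$ and choose any
heights. On an interval free of degeneration instants, Proposition \ref{basic}
gives $\dot w\le-(\omega^2+w^2)$, that is,
\begin{equation}\label{angle}
\frac{d}{dt}\arctan\frac{w}{\omega}\le-\omega .
\end{equation}
The arctangent takes its values in $(-\pi/2,\pi/2)$, so it cannot drop by
$\pi$. Hence every closed interval of length $\pi/\omega$ contains a
degeneration instant.

To see that the endpoints are not needed, take the $z_a$ distinct, and suppose
that an open interval of length $\pi/\omega$ has no degeneration instant. Then
(\ref{angle}) must be an equality throughout it, so $w$ is unbounded and
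$g\equiv GM\delta$. The latter forces all $\lambda_{ab}\equiv\delta$, hence all
$r_{ab}\equiv c$ by strict monotonicity. So the simplex is rigid, $|n|$ is
constant, and the accelerations, and therefore the velocities, are bounded on
our finite interval. This makes $w$ bounded, a contradiction.

QED

\medskip

{\sc Proof of Theorems \ref{thmB} and \ref{thmA}.} For Theorem \ref{thmB} set
$f_{ab}=-1/r$. For Theorem \ref{thmA} set also $d=3$, and note that an infinite
interval contains infinitely many disjoint intervals of length $\pi/\omega$.

QED

\medskip

{\sc Remark.} For closed intervals we used nothing about the forces beyond
(\ref{Newton}) and $\lambda_{ab}=\lambda_{ba}\ge\delta$. In that generality the
length $\pi/\omega$ is optimal. Indeed for springs, $\lambda_{ab}\equiv\delta$,
any nondegenerate configuration $q^*$ with center of mass zero gives the zero
angular momentum solution $q_a(t)=\sin(\omega t)\,q_a^*$.

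\section{Negative Energy and Open Questions.}\label{vistas}

Negative energy keeps some pair of bodies close, but the pair may change with
time. We therefore average over several choices of heights.

\medskip

{\sc Proof of Theorem \ref{thmD}.} Complete $z^0=M^{-1/2}(1,\dots,1)$ to a
basis $z^0,z^1,\dots,z^d$ of $\R^{d+1}$ which is orthonormal for the inner
product $\sum m_ax_ay_a$. Each of $z^1,\dots,z^d$ satisfies (\ref{heights}).
The square matrix $(\sqrt{m_a}\,z^i_a)$ has orthonormal rows, hence orthonormal
columns. Since $z^0_a=z^0_b$, it follows that
$$\sum_{i=1}^d(z_a^i-z_b^i)^2=\frac1{m_a}+\frac1{m_b}\qquad(a\ne b).$$
Let $\bar w$ be the mean of the virials of $z^1,\dots,z^d$. The mean of their
squares is at least $\bar w^2$, so averaging Proposition \ref{basic} gives
$$\frac{d\bar w}{dt}\le-\frac Gd\sum_{a<b}\frac{m_a+m_b}{r_{ab}^3}-\bar w^2$$
away from degeneration instants. Kinetic energy is non-negative, so
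$G\sum_{a<b}m_am_b/r_{ab}\ge|E|$, and at each instant some pair has
$r_{ab}\le\rho$. Therefore $\bar w$ satisfies (\ref{angle}) with
$\omega^2=Gm_*/(d\rho^3)$, which is impossible on a closed interval of length
$\pi/\omega$.

QED

\medskip

{\sc Questions.} Section 7 of the 2018 preprint of \cite{Coplanar} asks whether
the spatial 4 body problem has negative energy solutions, defined for all time,
which are never coplanar (Q2), whether these can be bounded (Q3), and whether
they can have zero angular momentum (Q4). By Theorem \ref{thmD} the answer to
Q4 is no. We do not settle Q2 or Q3. For $d=3$ and nonzero angular momentum
vector $J$, the computation of section \ref{computation} gives
$$\dot w=-g-K+J\cdot(n\times\dot n).$$
Can the last term offset the other two for all time?

\appendix

\section{Recovering the inequality for the signed distance.}

Nothing above depends on this appendix. We show that the same computation
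yields the inequality $\ddot S/S\le-GM\delta$ of \cite[Prop.~1.1]{Coplanar},
under the hypotheses of Theorem \ref{thmC}, at any instant $t_0$ near which $S$
is smooth and nonzero.

By definition $\sigma=|S|$ is the distance to the degenerate configurations in
the norm $(\sum m_a|q_a|^2)^{1/2}$. The squared distance to the configurations
lying in the hyperplane $\nu\cdot x=\beta$, where $|\nu|=1$, is
$\sum m_a(\nu\cdot q_a-\beta)^2$, and this is least for $\beta=0$. Thus
$$\sigma^2=\min_{|\nu|=1}\sum m_a(\nu\cdot q_a)^2 .$$
Trying $\nu=n/|n|$ shows that $\sigma\le h:=1/|n|$ for every choice of heights.
Let $\nu$ be a minimizer at $t_0$ and choose
$z_a=\nu\cdot q_a(t_0)/\sigma(t_0)$. Then $n=\nu/\sigma$ and $h=\sigma$ at $t_0$.

Put $p=\sum m_az_aq_a$. Since $n\cdot p\equiv1$ we have
$\dot n\cdot p=-n\cdot\dot p=-w$. Differentiating this, and using
$\dot w=-g-K$ and $\dot n\cdot\dot p=-K$ from section \ref{computation}, we get
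$\ddot n\cdot p=g+2K$. At $t_0$ the Lagrange multiplier condition
$\sum m_a(\nu\cdot q_a)q_a=\sigma^2\nu$ reads $p=h^2n$. So at $t_0$
$$\frac{\ddot h}{h}=3(h^2n\cdot\dot n)^2-h^2|\dot n|^2-h^2n\cdot\ddot n
=3w^2-h^2|\dot n|^2-2K-g\le-g,$$
because $K\ge w^2$ and $h^2|\dot n|^2=|p|^2|\dot n|^2\ge w^2$. As $h-\sigma$
attains its minimum value $0$ at $t_0$, we conclude that
$\ddot S/S=\ddot\sigma/\sigma\le\ddot h/h\le-GM\delta$ there.

\begin{thebibliography}{9}

\bibitem{Fujiwara} T. Fujiwara, H. Fukuda, A. Kameyama, H. Ozaki and M. Yamada,
{\it Synchronised similar triangles for three-body orbit with zero angular
momentum}, (2004), arXiv:math-ph/0404056.

\bibitem{Link} M. Link, L. Osburg, M. Scholz and M. Quaschner, {\it Dropping
three bodies: moment of inertia and side ordering}, (2026), arXiv:2611.41774.

\bibitem{Infinitely} R. Montgomery, {\it Infinitely many syzygies}, Arch.
Ration. Mech. Anal. {\bf 164} (2002), 311--340.

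\bibitem{OnlyLagrange} R. Montgomery, {\it The zero angular momentum three-body
problem: all but one solution has syzygies}, Ergodic Theory Dynam. Systems
{\bf 27} (2007), 1933--1946.

\bibitem{Coplanar} R. Montgomery, {\it Oscillating about coplanarity in the 4
body problem}, Invent. Math. {\bf 218} (2019), 113--144. Numbering refers to
the 2018 preprint, arXiv:1811.00608.

\bibitem{Prufer} H. Pr\"ufer, {\it Neue Herleitung der Sturm-Liouvilleschen
Reihenentwicklung stetiger Funktionen}, Math. Ann. {\bf 95} (1926), 499--518.

\bibitem{Ts1} A. Tsygvintsev, {\it On some collinear configurations in the
planar three-body problem}, Nonlinearity {\bf 36} (2023), arXiv:2211.02512.

\bibitem{Ts2} A. Tsygvintsev, {\it Velocity syzygies and bounding syzygy
moments in the planar three-body problem}, (2024), arXiv:2407.09800.

\end{thebibliography}
\end{document}
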